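# A Short Proof of the Classical Bulk-Boundary Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabinovich proved that the classical observables of a Poisson Batalin–Vilkovisky (BV) theory on a manifold $N$ are equivalent, as a $\mathbb P_0$-factorization algebra, to the pushforward of the observables of its universal bulk-boundary system on $N\times\mathbb R_{\ge0}$. We give a shorter proof. The bulk-boundary observables carry a weight grading, and their truncation at weight zero is a subalgebra on which restriction to constant fields preserves the bracket exactly. This gives a canonical zigzag of two strict quasi-isomorphisms, so no algebraic structure has to be transferred.

## 1. Introduction

This paper gives a new proof of the classical bulk-boundary correspondence of [Rab22], in its full generality. The aim is to replace the homotopy transfer used there by a subalgebra which maps strictly to both sides of the correspondence.

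### 1.1. Background

Butson and Yoo [BY16] introduced Poisson BV theories under the name "degenerate field theories." To such a theory $\mathcal T$ on $N$ they attached a $\mathbb P_0$-factorization algebra $\mathrm{Obs}^{cl}_{\mathcal T}$, in the sense of Costello and Gwilliam [CG]. They also attached to it a universal bulk theory $\mathcal Z(\mathcal T)$ on $N\times\mathbb R_{\ge0}$, with a canonical boundary condition. The basic example of such a bulk theory is the Poisson sigma model. The observables of the bulk-boundary system form a second $\mathbb P_0$-factorization algebra $\mathrm{Obs}^{cl}_{\mathcal Z(\mathcal T),\mathcal T}$, constructed in [Rab20].

Gwilliam, Rabinovich and Williams [GRW20] compared the two algebras for free theories, and Rabinovich [Rab22] treated the general case. More recently, Zeng [Zen26] has computed boundary brackets of generalized Poisson sigma models from tree-level Feynman integrals, citing [Rab22] for the equivalence itself. We know of no other proof for general interacting theories.

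### 1.2. Statement and Interpretation of Results

Let $\mathcal T$ be any Poisson BV theory on $N$, and let $\rho:N\times\mathbb R_{\ge0}\to N$ be the projection. Throughout, we write

$$A=\rho_*\mathrm{Obs}^{cl}_{\mathcal Z(\mathcal T),\mathcal T},\qquad B=\mathrm{Obs}^{cl}_{\mathcal T}.$$

Both are algebras over the colored operad $\mathbb P_0\text{-}\mathrm{Disj}_N$, and hence over its bar-cobar resolution $(\widehat{\mathbb P_0\text{-}\mathrm{Disj}_N})_\infty$. The result to be proved is the main theorem of [Rab22].

**Theorem 1.1 (Rabinovich).** *There is an $\infty$-quasi-isomorphism $B\rightsquigarrow A$ of $(\widehat{\mathbb P_0\text{-}\mathrm{Disj}_N})_\infty$-algebras.*

We deduce it from a statement about strict maps. Let $\pi:A\to B$ restrict observables to the $\mathcal T$-fields that are constant along $\mathbb R_{\ge0}$.

**Theorem 1.2.** *There is a canonical sub-$\mathbb P_0$-prefactorization algebra $C\subseteq A$ such that both arrows in*

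$$B\xleftarrow{\ \pi\ }C\hookrightarrow A$$

*are strict morphisms of $\mathbb P_0$-prefactorization algebras and are cochain homotopy equivalences on every open set.*

The map $\pi$ respects every operation on $A$ except the bracket. We grade $A$ by a weight which all the operations preserve and which the differential lowers by at most one. Then $C$ consists of the observables $F$ such that $F$ and $dF$ have only non-negative weights. This condition imposes a first-order differential equation on the derivative of $F$. The equation turns the integrand of the bulk bracket into a total derivative, whose boundary value is the bracket of $\mathcal T$.

### 1.3. Theorem 1.2 and the Original Proof

The proof in [Rab22, §4] has four stages:

1. A linear retraction is extended to symmetric powers.
2. The result is deformed using the homological perturbation lemma.
3. The operadic structure is transferred, and a count over labelled trees shows that the higher operations vanish.
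4. The transferred bracket is computed from the perturbed inclusion.

Lemma 4.1 below replaces the last two stages by a short calculation. It applies to all observables at once and involves no homotopy. Since we never compute with the homotopy, Lemma 4.3 can replace the first two stages by the inversion of one operator. Operads enter only in the formal passage from Theorem 1.2 to Theorem 1.1.

Several ingredients are borrowed. Our weight is the difference of the two gradings used in [Rab22, Lemma 4.3]. The linear homotopy on fields is that of [Rab22, Lemma 4.1], and the geometric series in our Lemma 4.3 is the usual one of perturbation theory. The truncation is an instance of Deligne's décalage [Del71], used as in the standard proof that a dg algebra with cohomology in a single degree is formal. Lemma 4.1 is analogous to the theorem of Cattaneo and Felder [CF01] that the endpoint map on the phase space of the Poisson sigma model is Poisson. Our contribution is the subalgebra $C$ and the proof it makes possible.

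### 1.4. Plan of the Paper

Section 2 recalls $\infty$-morphisms and proves a standard lifting lemma. Section 3 writes out the definitions of $A$ and $B$. Section 4 proves the theorems. From the literature we use only the constructions of $A$ and $B$, which the statement presupposes, and the bar-cobar adjunction.

### 1.5. Conventions

- The ground field is $\mathbb R$ or $\mathbb C$. Gradings are cohomological, and $\mathbb P_0$-brackets are graded symmetric of degree $+1$.
- For a graded bundle $L\to N$, we put $L^!=L^*\otimes\mathrm{Dens}_N$. Script letters denote sections, and a subscript $c$ denotes compact support. The integration pairing of sections of $L^!$ with sections of $L$ is $\langle\cdot,\cdot\rangle$.
- The coordinate on $\mathbb R_{\ge0}$ is $t$. A dot denotes $\partial/\partial t$, and $d_t=dt\,\partial/\partial t$.
- We handle signs by the "even rules" [DM99, §1.7]. That is, we extend scalars to arbitrary finite-dimensional graded-commutative algebras and evaluate formulas on fields and observables of total degree zero. This suffices to test any multilinear identity. Fields have nilpotent coefficients, so a power series evaluated on a field is a finite sum.
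- The *derivative along* a vector field $v$ of degree $n$ is the operator $\partial_v$ defined by $F(\phi+\epsilon v(\phi))=F(\phi)+\epsilon\,(\partial_vF)(\phi)$, where $\epsilon$ is a square-zero parameter of degree $-n$. For odd linear maps $S,T$, this gives $[\partial_S,\partial_T]=-\partial_{[S,T]}$.
- We usually omit the open set $U\subseteq N$ from the notation.

### 1.6. Conventions Concerning Functional Analysis

As in [Rab22], spaces of observables are convenient vector spaces, viewed as differentiable vector spaces [CG, Vol. 1, Appendix B]. A *power series* has bounded, graded-symmetric, multilinear Taylor coefficients.

In each polynomial degree, every map we construct is a finite sum of composites of structure operations and of maps induced by fixed continuous linear operators on sections. All our maps are therefore smooth, and identities between them can be checked on elements. Our quasi-isomorphisms have smooth homotopy inverses, so they are quasi-isomorphisms of differentiable cochain complexes.

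## 2. Background on $\mathbb P_0$-Prefactorization Algebras and $\infty$-Morphisms

A $\mathbb P_0$-prefactorization algebra assigns a $\mathbb P_0$-algebra to each open subset of $N$. It also has compatible structure maps for inclusions of disjoint open sets into a larger one. The products, brackets and structure maps generate the augmented colored operad $\mathscr P=\mathbb P_0\text{-}\mathrm{Disj}_N$, which has zero differential. Nothing in this section is new.

Let $B$ and $C$ be $\mathscr P$-algebras. The bar construction of $B$ is the cofree coalgebra on $B$ over the bar cooperad of $\mathscr P$:

$$\operatorname{Bar}(B)=\bigoplus_{n\ge0}V_n.$$

Here $V_n$ is spanned by trees with $n$ vertices labelled by operations and with leaves labelled by elements of $B$. In particular, $V_0=B$. An *$\infty$-morphism* $B\rightsquigarrow C$ is a map of dg coalgebras $\operatorname{Bar}(B)\to\operatorname{Bar}(C)$. It amounts to a family of multilinear maps indexed by trees. It is an *$\infty$-quasi-isomorphism* if its linear part $B\to C$ is a quasi-isomorphism.

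The bar-cobar adjunction [LV12, §11.3], which holds in the same form with colors, states that $\infty$-morphisms $B\rightsquigarrow C$ correspond bijectively to strict morphisms $f:W\to C$, where $W$ is the cobar construction of $\operatorname{Bar}(B)$. The linear part is $f|_{V_0}$. We use the following description of $W$.

- As a graded $\mathscr P$-algebra, $W$ is free on $\bigoplus_nV_n$.
- On $V_n$, its differential is $D=D_0+\beta$. The term $D_0$ is induced by the differential of $B$ and preserves $V_n$. The term $\beta$ takes values in the subalgebra $W_{<n}$ generated by $V_0,\dots,V_{n-1}$, and it vanishes on $V_0$.
- The counit $\gamma:W\to B$ is the identity on $V_0$ and is zero on $V_n$ for $n>0$.

**Lemma 2.1.** *Let $\pi:C\to B$ be a strict morphism of $\mathscr P$-algebras. Suppose that on each open set there are a cochain map $\iota:B\to C$ and a map $\eta:C\to C$ of degree $-1$ such that*

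$$\pi\iota=1,\qquad \pi\eta=0,\qquad d\eta+\eta d=1-\iota\pi. \tag{2.1}$$

*Then $\iota$ is the linear part of an $\infty$-morphism $B\rightsquigarrow C$.*

*Proof.* We construct $f:W\to C$ with $\pi f=\gamma$ by induction, starting from $f|_{V_0}=\iota$. Let $n\ge1$, and suppose that $f$ has been defined on $W_{<n}$, where it commutes with the differentials and satisfies $\pi f=\gamma$.

Put $z=f\beta:V_n\to C$. On $V_n$, the equation $D^2=0$ reads $D\beta=-\beta D_0$, so $dz=-zD_0$. Also $\pi z=\gamma\beta=d\gamma-\gamma D_0=0$ on $V_n$. Define $f|_{V_n}=\eta z$. Then $\pi f=0=\gamma$ on $V_n$, and

$$df=z-\iota\pi z-\eta\,dz=z+\eta zD_0=fD.$$

Since $W$ is free and $\pi$ is strict, $f$ extends to $W_{<n+1}$ with the same two properties.

The component of $f$ on each tree is a finite sum of composites of $\iota$, $\eta$ and structure operations, so it is smooth. ∎

## 3. The Observables of a Poisson BV Theory and of its Universal Bulk-Boundary System

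We recall the definitions of [BY16] and [Rab22, §3] in the form we need.

### 3.1. The Boundary Theory

A Poisson BV theory consists of a graded bundle $L\to N$, polydifferential $L_\infty$-brackets $\ell_k$ for $k\ge1$, and the polydifferential Taylor coefficients $\Pi^{(r)}$ of a compatible Poisson bivector of degree $+1$. For $s\in\mathscr L(U)$, they assemble into a cohomological vector field and an operator:

$$Q(s)=\sum_{k\ge1}\tfrac1{k!}\ell_k(s,\dots,s),\qquad \Pi_s:\mathscr L^!(U)\to\mathscr L(U).$$

The symmetry of the bivector says that

$$\langle\xi,\Pi_s\zeta\rangle=\langle\zeta,\Pi_s\xi\rangle \tag{3.1}$$

for $\xi,\zeta$ of degree zero, at least one of which has compact support.

**Definition 3.1.** The space $B(U)$ consists of the power series $f$ on $\mathscr L(U)$ with *smooth first derivative*. This means that the derivative of $f$ at $s$ is $\langle\delta f(s),\cdot\rangle$ for a power series $\delta f$ with values in $\mathscr L^!_c(U)$. The differential is the derivative along $Q$, and the bracket is

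$$\{f,g\}(s)=\langle\delta f(s),\Pi_s\,\delta g(s)\rangle. \tag{3.2}$$

The product is that of power series. The structure maps pull back along restriction of fields and then multiply.

By (3.1), formula (3.2) agrees with the symmetrized formula in [Rab22].

### 3.2. The Bulk-Boundary System

The space $\mathscr E(U)$ of fields on $U\times\mathbb R_{\ge0}$ consists of pairs

$$X=x+dt\,y,\qquad P=p+dt\,q,\qquad\text{with } p|_{t=0}=0.$$

Here $x,y$ are smooth $t$-dependent sections of $L$, and $p,q$ are smooth $t$-dependent sections of $L^!$. We write a field as $(X,P)$ or as $(x,y,p,q)$. The $L_\infty$-structure of the universal bulk theory is the cohomological vector field

$$\mathbf Q(X,P)=\bigl(d_tX+Q(X)+\Pi_XP,\ \ d_tP+Q^\vee(X;P)+\Pi^\vee(X;P)\bigr). \tag{3.3}$$

The term $Q^\vee$ is the coadjoint action and is linear in $P$. The term $\Pi^\vee$ is adjoint to the derivative of $\Pi$ and is quadratic in $P$. We will not need formulas for them. All terms other than $d_t$ are operators on $N$, extended multilinearly over the forms on $\mathbb R_{\ge0}$.

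**Definition 3.2.** The space $A(U)$ consists of the power series $F$ on $\mathscr E(U)$ with *smooth first derivative*. This means that the derivative of $F$ in the direction $(x',y',p',q')$ is

$$\int_0^\infty\bigl(\langle F_x,x'\rangle+\langle F_y,y'\rangle+\langle p',F_p\rangle+\langle q',F_q\rangle\bigr)\,dt,$$

where $F_x,F_y,F_p,F_q$ are power series with values in smooth compactly supported sections on $U\times\mathbb R_{\ge0}$, and $F_y|_{t=0}=0$. The differential $d$ is the derivative along $\mathbf Q$, and the bracket is

$$\{F,G\}=\int_0^\infty\bigl(\langle F_x,G_q\rangle+\langle G_x,F_q\rangle+\langle F_y,G_p\rangle+\langle G_y,F_p\rangle\bigr)\,dt. \tag{3.4}$$

The product and structure maps are defined as for $B$.

The condition on $F_y$ says that the derivative of $F$, viewed as an element of $\mathscr E_c[1]$, satisfies the boundary condition. Formula (3.4) is the natural pairing on $\mathscr E_c[1]$, written in components. Its overall sign is an orientation convention which [Rab22] leaves implicit. The opposite convention would replace $\Pi$ by $-\Pi$ in (3.2).

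## 4. The Proof of the Main Result

We first define $\pi$ and $C$. Lemma 4.1 then shows that the two maps in Theorem 1.2 are strict morphisms, and Lemma 4.3 shows that they are homotopy equivalences.

Let $j:\mathscr L(U)\to\mathscr E(U)$ be the inclusion of constant fields, $js=(s,0,0,0)$, and put $\pi F=F\circ j$. This lies in $B$, because

$$\delta(\pi F)(s)=\int_0^\infty F_x(js)\,dt. \tag{4.1}$$

By (3.3), we have $\mathbf Q(js)=jQ(s)$. Moreover, $j$ commutes with restriction to smaller open sets. Hence $\pi:A\to B$ respects the differentials, products and structure maps.

The space $A$ is the product of its pieces with a fixed number of inputs of each type $x,y,p,q$. Define the **weight** of such a piece by

$$w=\#\{y\text{-inputs}\}-\#\{p\text{-inputs}\}.$$

Equivalently, $w$ is the number of one-form inputs minus the number of $L^!$-valued inputs. Write $A_w$ for the part of weight $w$, and put $A_{\ge w}=\prod_{v\ge w}A_v$. The weight has three properties.

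**(W1)** *The product, bracket and structure maps preserve total weight.* For the bracket, note that each term of (3.4) removes either an $x$ and a $q$, or a $y$ and a $p$.

**(W2)** *The differential is the sum of an operator of weight $0$ and an operator $\partial$ of weight $-1$. The latter is the derivative along*

$$\bigl(d_tX+\Pi_XP,\ \ d_tP+\Pi^\vee(X;P)\bigr). \tag{4.2}$$

Indeed, $d_t$ turns a one-form input into a zero-form input, while the other terms of (3.3) preserve the number of one-form inputs. The terms $\Pi$ and $\Pi^\vee$ raise the number of $L^!$-valued inputs by one, while the other terms preserve it.

**(W3)** *A power series of non-zero weight vanishes on the image of $j$.* Such a series has at least one input of type $y$ or $p$.

We now define

$$C=\{F\in A_{\ge0}: dF\in A_{\ge0}\}=\ker(\partial|_{A_0})\oplus A_{\ge1},$$

where the second equality follows from (W2).

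**Lemma 4.1.** *$C$ is a sub-$\mathbb P_0$-prefactorization algebra of $A$, and $\pi:C\to B$ is a strict morphism.*

*Proof.* Since $d^2=0$, the space $C$ is a subcomplex. By (W1), $A_{\ge0}$ is closed under the product, bracket and structure maps. Since $d$ is a derivation of each of these operations, $C$ is closed under them too.

It remains to show that $\pi\{F,G\}=\{\pi F,\pi G\}$ for $F,G\in C$. By (W1) and (W3), both sides depend only on the weight-zero components of $F$ and $G$. So we may assume that $F,G\in A_0$ and $\partial F=\partial G=0$.

Fix $s\in\mathscr L(U)$, and evaluate all derivatives of $F$ and $G$ at $js$. The series $F_y$ and $G_y$ have weight $-1$, so they vanish there by (W3). Thus

$$\pi\{F,G\}(s)=\int_0^\infty\bigl(\langle F_x,G_q\rangle+\langle G_x,F_q\rangle\bigr)\,dt. \tag{4.3}$$

Now evaluate the equation $\partial F=0$ on the field $(s,0,p,0)$, to first order in $p$. To this order, the vector field (4.2) equals $(\Pi_sp,\ dt\,\dot p)$. Its product with an odd parameter $\epsilon$ has components $(\epsilon\Pi_sp,0,0,-\epsilon\dot p)$. Therefore

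$$0=\int_0^\infty\bigl(\langle F_x,\epsilon\Pi_sp\rangle-\langle\epsilon\dot p,F_q\rangle\bigr)\,dt=\epsilon\int_0^\infty\langle p,\ \Pi_sF_x+\dot F_q\rangle\,dt.$$

The second equality uses (3.1) and integration by parts. There is no boundary term, because $p(0)=0$ and $F_q$ has compact support. Since $p$ is otherwise arbitrary, we obtain

$$\dot F_q=-\Pi_sF_x.$$

Put $\xi_F(t)=\int_t^\infty F_x$. As $F_q$ vanishes for large $t$, we have

$$F_x=-\dot\xi_F,\qquad F_q=\Pi_s\xi_F,\qquad \xi_F(0)=\delta(\pi F)(s),$$

where the last equation is (4.1). The same holds for $G$. Substituting into (4.3) and using (3.1) again gives

$$\pi\{F,G\}(s)=-\int_0^\infty\frac{d}{dt}\langle\xi_F,\Pi_s\xi_G\rangle\,dt=\langle\xi_F(0),\Pi_s\xi_G(0)\rangle=\{\pi F,\pi G\}(s).\qquad∎$$

For the rest of the section, fix $\alpha\in C^\infty_c(\mathbb R_{\ge0})$ with $\int_0^\infty\alpha\,dt=1$.

**Example 4.2.** For $\varphi\in\mathscr L^!_c(U)$, the observable $\int_0^\infty\alpha\langle\varphi,x\rangle\,dt$ restricts to $\langle\varphi,\cdot\rangle$. Any two observables of this form have zero bracket. So $\pi$ does not preserve brackets on all of $A$ unless $\Pi=0$. When $\Pi$ is constant, adding the term $\int_0^\infty\bigl(\int_t^\infty\alpha\bigr)\langle q,\Pi\varphi\rangle\,dt$ moves the observable into $C$ and corrects the bracket.

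**Lemma 4.3.** *On each open set there are a cochain map $\iota:B\to A$ and a map $\eta:A\to A$ of degree $-1$ which satisfy (2.1). Moreover, $\iota(B)\subseteq C$ and $\eta(C)\subseteq C$.*

*Proof.* **Step 1: a linear homotopy.** Write $\bar x=\int_0^\infty\alpha x\,dt$ and $(Iy)(t)=\int_0^ty$. Define linear maps on $\mathscr E$ by

$$a(x,y,p,q)=\bar x,\qquad e=1-ja,\qquad \kappa(x,y,p,q)=\bigl(Iy-\overline{Iy},\,0,\,Iq,\,0\bigr).$$

Then $aj=1$ and $\kappa j=0$. Since $p(0)=0$, the fundamental theorem of calculus gives $d_t\kappa+\kappa d_t=e$. Also, $\kappa$ anticommutes with $\ell_1$ and its adjoint, which act only along $N$.

Let $E$ and $H$ be the derivatives along $e$ and $-\kappa$. We check that they preserve $A$. For a continuous linear map $T$, the first derivative of $\partial_TF$ has two terms. One is obtained by applying $\partial_T$ to the power series $F_x,F_y,F_p,F_q$, and it has the required form. The other is obtained by applying the transpose of $T$ to $(F_x,F_y,F_p,F_q)$. Put $F_x^\circ=F_x-\alpha\int_0^\infty F_x$. Up to signs, the transposes of $e$ and $\kappa$ give

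$$(F_x^\circ,\,F_y,\,F_p,\,F_q)\qquad\text{and}\qquad\Bigl(0,\ \int_t^\infty F_x^\circ,\ 0,\ \int_t^\infty F_p\Bigr).$$

All entries are smooth and compactly supported. The second entries vanish at $t=0$, because $F_y$ does and $\int_0^\infty F_x^\circ=0$. So $E$ and $H$ preserve $A$.

Likewise, pullback along $a$ defines a map $a^*:B\to A_0$, because the derivative of $a^*f$ is $(\alpha\,\delta f,0,0,0)$. It satisfies $\pi a^*=1$.

**Step 2: inverting an operator.** Let $K=\ker\pi\subseteq A$ and

$$\Delta=dH+Hd.$$

Since $\kappa j=0$ and $ej=0$, the operators $H$ and $E$ take values in the subcomplex $K$. Hence so does $\Delta$. We claim that $\Delta$ is invertible on $K$.

By Step 1, the terms of $d$ that come from $d_t$, from $\ell_1$ and from its adjoint together contribute $E$ to $\Delta$. So $\Delta=E+R$, where $R$ is the commutator of $H$ with the remaining terms of $d$.

In the splitting $\mathscr E=j\mathscr L\oplus\ker a$, the operator $E$ multiplies a functional by its number of inputs from $\ker a$. The space $K$ is the part where this number is positive. Hence $\prod_{n=1}^k(E-n)=0$ on the part of $K$ of polynomial degree $k$. It follows that $E$ is invertible on $K$, and that in each polynomial degree its inverse is a polynomial in $E$.

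Define the *order* of a functional to be its number of $X$-inputs plus twice its number of $P$-inputs. The operators $H$, $E$ and $E^{-1}$ preserve order. Each remaining term of $d$ does one of three things:

- it replaces an $X$-input by at least two $X$-inputs;
- it replaces an $X$-input by inputs that include a $P$;
- it replaces a $P$-input by a $P$-input and at least one further input.

So $R$ strictly raises order. The series

$$\Delta^{-1}=\sum_{n\ge0}(-E^{-1}R)^nE^{-1} \tag{4.4}$$

is therefore finite in each order, and it inverts $\Delta$ on $K$. It commutes with $d$, because $\Delta$ does.

**Step 3: the retraction.** Put

$$\eta=\Delta^{-1}H,\qquad \iota=(1-\Delta^{-1}\Delta)\,a^*.$$

Since $\Delta^{-1}$ takes values in $K$, we have $\pi\eta=0$ and $\pi\iota=1$. Next, $d\eta+\eta d=\Delta^{-1}\Delta$ is the identity on $K$, and $1-a^*\pi$ takes values in $K$. Therefore

$$1-d\eta-\eta d=(1-\Delta^{-1}\Delta)\,a^*\pi=\iota\pi.$$

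The left side is a cochain map and $\pi$ is a surjective cochain map, so $\iota$ is a cochain map.

**Step 4: weights.** The operator $H$ replaces an $x$-input by a $y$-input, or a $p$-input by a $q$-input. So it has weight $+1$. By (W2), $\Delta$ does not lower weight. Since $E$ and $E^{-1}$ preserve weight, neither $R$ nor the series (4.4) lowers weight. It follows that

$$\eta(C)\subseteq A_{\ge1}\subseteq C,\qquad \iota(B)\subseteq A_{\ge0}.$$

Finally, $d\iota f=\iota\,df\in A_{\ge0}$ for every $f\in B$, so $\iota(B)\subseteq C$. ∎

*Proof of Theorem 1.2.* The definitions of $C$ and $\pi$ involve no choices, and both maps in the zigzag are strict morphisms by Lemma 4.1. By Lemma 4.3, the identities (2.1) hold both on $A$ and on $C$. So $\pi:C\to B$ has homotopy inverse $\iota$, and the inclusion $C\hookrightarrow A$ has homotopy inverse $\iota\pi$. ∎

*Proof of Theorem 1.1.* By Lemmas 4.1 and 4.3, we may apply Lemma 2.1 to $\pi:C\to B$. This gives an $\infty$-morphism $B\rightsquigarrow C$ with linear part $\iota$. Composing with the strict inclusion $C\hookrightarrow A$ gives an $\infty$-morphism $B\rightsquigarrow A$. Its linear part $\iota:B\to A$ is a homotopy equivalence on every open set, by Lemma 4.3. ∎

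## References

[BY16] D. Butson and P. Yoo, *Degenerate classical field theories and boundary theories*, arXiv:1611.00311.

[CF01] A. S. Cattaneo and G. Felder, *Poisson sigma models and symplectic groupoids*, arXiv:math/0003023.

[CG] K. Costello and O. Gwilliam, *Factorization Algebras in Quantum Field Theory*, Vols. 1 and 2, Cambridge University Press, 2017 and 2021.

[Del71] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[DM99] P. Deligne and J. W. Morgan, *Notes on supersymmetry (following Joseph Bernstein)*, in *Quantum Fields and Strings: A Course for Mathematicians*, Vol. 1, American Mathematical Society, 1999.

[GRW20] O. Gwilliam, E. Rabinovich and B. R. Williams, *Factorization algebras and abelian CS/WZW-type correspondences*, arXiv:2001.07888.

[LV12] J.-L. Loday and B. Vallette, *Algebraic Operads*, Grundlehren der mathematischen Wissenschaften 346, Springer, 2012.

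[Rab20] E. Rabinovich, *Factorization algebras for classical bulk-boundary systems*, arXiv:2008.04953.

[Rab22] E. Rabinovich, *A classical bulk-boundary correspondence*, arXiv:2202.12332.

[Zen26] K. Zeng, *Factorization algebras and quantum groups from generalized Poisson sigma models*, arXiv:2607.09486.
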